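\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\R^d}
\newcommand{\Rm}{\R^m}
\newcommand{\Rmd}{\R^{m\times d}}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\Ar}{\mathcal A_{\rm reg}}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\m}{\mathfrak m}
\newcommand{\dx}{\,{\rm d}}
\newcommand{\SBV}{{\rm SBV}^2}
\newcommand{\GSBV}{{\rm GSBV}^2}
\newcommand{\fb}{f_{\rm bulk}}
\newcommand{\fs}{f_{\rm surf}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[$\Gamma$-compactness of convolution-type functionals]{A short proof of $\Gamma$-compactness for convolution-type approximations of free discontinuity problems}
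\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the compactness and integral representation theorem of Brusca, Donati, Scalabrino, Trifone, and Voglino for non-local energies of Gobbino type, and of their characterisation of the limit densities. The integrands have convex sublevel sets. This yields the fundamental estimate with a single cut-off function and without any reduction to finite-range interactions. We also show that one assertion of the original statement, the monotonicity of the bulk density in the Euclidean norm, fails in dimension at least two, and we prove its optimal replacement.
\end{abstract}

\maketitle

\section{Introduction}

Free discontinuity functionals contain an integral over an unknown surface, and for this reason they are often approximated by energies made of volume integrals only. The basic example is the \emph{Mumford--Shah} functional
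\begin{equation}\label{MS intro}
\int_\Omega|\nabla u|^2\dx x+\Hd(J_u),
\end{equation}
where $\Omega\subset\Rd$ is open and bounded and $J_u$ is the jump set of $u$. Ambrosio and Tortorelli \cite{AT} approximated it by elliptic energies, and Braides and Dal Maso \cite{BDM} by functionals depending on averages of the gradient. Answering a question of De Giorgi, Gobbino \cite{Gobbino} obtained it, up to constants, as the $\Gamma$-limit of finite-difference energies such as
\begin{equation}\label{Gobbino intro}
\frac1{\e^d}\int_\Omega\int_\Omega\rho\Big(\frac{y-x}\e\Big)\min\Big\{\frac{|u(y)-u(x)|^2}{\e^2},\frac1\e\Big\}\dx x\dx y;
\end{equation}
see also \cite[Chapter~5]{Braides} and \cite{GM}. Compactness theorems for whole classes of approximating energies are due to Cortesani \cite{Cortesani} in the setting of \cite{BDM}, and to Bach, Braides, and Cicalese \cite{BBC} for lattice systems.

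Brusca, Donati, Scalabrino, Trifone, and Voglino \cite{BDSTV} recently considered the functionals
\begin{equation}\label{F intro}
\frac1{\e^d}\int_\Omega\int_\Omega f_\e\Big(x,\frac{y-x}\e,\frac{u(y)-u(x)}\e\Big)\dx x\dx y,
\end{equation}
where $f_\e(x,\xi,z)$ is non-decreasing in $|z|$ and has growth modelled on \eqref{Gobbino intro}. Their main result \cite[Theorem~3.3]{BDSTV} is that a subsequence of \eqref{F intro} $\Gamma$-converges to a functional of the form
\[
\int_\Omega\fb(x,\nabla u)\dx x+\int_{J_u}\fs(x,[u],\nu_u)\dx\Hd .
\]
A second result \cite[Theorem~3.4]{BDSTV} recovers $\fb$ and $\fs$ from non-local Dirichlet problems on small cubes. The purpose of this paper is to give a simpler proof of both. They appear below as Theorems \ref{thm:main} and \ref{thm:minima}. Two of the properties of the densities listed in \cite{BDSTV} need to be corrected, as we explain in Remark \ref{rmk:comparison}.

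The central difficulty is the \emph{fundamental estimate}, which joins two sequences $u_n,v_n\to u$ at a small cost in energy. In \cite{BDSTV} the energy in the transition layer is estimated by the upper growth condition and is made small by averaging over many layers. One must then control the upper bound by the lower bound, which involves a different kernel and no linear term. Following \cite{AABPT}, this is done by means of an extension theorem for non-local energies, a lattice argument comparing long and short interactions, an interpolation inequality, and an approximation of the $\Gamma$-limits by those of finite-range energies.

In Section \ref{sec:fundamental} we avoid all these steps, including the averaging. Let $\varphi$ be a cut-off function and let $0<t<1$. Every difference quotient of
\[
w_n=t\big(\varphi u_n+(1-\varphi)v_n\big)
\]
is a convex combination of three vectors: the difference quotient of $u_n$, that of $v_n$, and an error term proportional to $u_n-v_n$. By monotonicity, the value of $f_\e$ at a convex combination is at most the \emph{largest} of its values at the three vectors. Hence the energies of $u_n$ and $v_n$ enter with constant one, and the growth condition is applied only to the error. The factor $t$ is removed at the end by lower semicontinuity.

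The ingredients of this argument have precedents. Multiplication by $t<1$ is a classical device for integrals with convex growth; see, for instance, \cite{AM}. The closest estimate we know is due to Lin, Yang, Yang, Yuan, and Zhang \cite[Lemma~2.4]{LYYYZ}, who use the same splitting for weak-type functionals, whose integrands are weighted indicator functions of superlevel sets. The fact that interactions at a fixed positive distance are negligible for bounded functions is used for energies on partitions by Alicandro, Fusco, and Leone \cite[Remark~3.2]{AFL}.

The rest of the proof follows the localisation method, as in \cite{BDSTV}. Compactness is proved in Section \ref{sec:compactness}. In Section \ref{sec:representation} we apply the representation theorem of Bouchitt\'e, Fonseca, Leoni, and Mascarenhas \cite{BFLM} to a perturbation of the limit, as is done in \cite{CDSZ,BBC,BDSTV}. We perturb by the total variation, so that lower semicontinuity is immediate and one inequality handles both densities. This completes the proof of Theorem \ref{thm:main}. Section \ref{sec:minima} contains the proof of Theorem \ref{thm:minima} and the counterexample mentioned in the abstract.

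No result of \cite{BDSTV} is used. Apart from textbook material, we rely on the theorem of \cite{BFLM} and on Gobbino's lower bound for the model energy \eqref{Gobbino intro}. Both are also inputs of the original proof.

\section{Notation and preliminary results}\label{sec:notation}

\noindent{\bf Notation.} We fix $d,m\ge1$ and a bounded open set $\Omega\subset\Rd$ with Lipschitz boundary. We write $\A(\Omega)$ for its open subsets and $\Ar(\Omega)$ for those with Lipschitz boundary. Vectors and matrices carry the Euclidean norm, $|E|$ is the Lebesgue measure of $E$, and $B_r$ is the open ball of radius $r$ centred at $0$. For $\e>0$ we set
\begin{gather*}
U_\e(\xi):=\{x\in U:x+\e\xi\in U\},\qquad g_\e(z):=\min\{|z|^2,1/\e\},\\
D_\e u(x,\xi):=\frac{u(x+\e\xi)-u(x)}\e .
\end{gather*}
The function $u^M$ is obtained by truncating each component of $u$ at the levels $\pm M$. We omit the target $\Rm$ from the notation for function spaces, and put $X:=L^1_{\rm loc}(\Omega)$.

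\smallskip
\noindent{\bf Functions of (generalised) bounded variation.} We follow \cite{AFP} and write $[u]:=u^+-u^-$. The space $\SBV(U)$ consists of the $u\in{\rm SBV}(U)$ for which \eqref{MS intro}, computed on $U$, is finite. A function belongs to $\GSBV(U)$ when its truncations belong to $\SBV(U)$ with \eqref{MS intro} bounded in $M$. In particular, bounded functions in $\GSBV(U)$ belong to $\SBV(U)$. We use three standard facts.

\emph{Truncation} (\cite[Section~4.5]{AFP}, \cite[Section~2]{DFT}). If $u\in\GSBV(U)$, then $|\nabla u^M|\le|\nabla u|$ a.e., and $\nabla u^M=\nabla u$ a.e.\ on $\{|u|<M\}$. Up to $\Hd$-null sets, $J_{u^M}\subset J_u$ with the same normal, the traces $u^\pm$ are finite, and $(u^M)^\pm=(u^\pm)^M$ on $J_u$.

\emph{Slicing} (\cite[Section~3.11]{AFP}). On almost every line with a given direction $e\in\Sd$, an SBV function $u$ is absolutely continuous, with derivative $\nabla u\,e$, on each segment of its domain that does not meet $J_u$. If $J\subset J_u$ is a Borel set, the number of points of $J$ on these lines has integral at most $\Hd(J)$ over $e^\perp$.

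\emph{Reflection}. If $U\in\Ar(\Omega)$, every bounded $u\in\SBV(U)$ has a bounded extension $v\in\SBV(\Rd)$ with $|Dv|(\partial U)=0$. This is the usual BV extension \cite[Proposition~3.21]{AFP}: it is built from bi-Lipschitz reflections and a partition of unity, which preserve $\SBV\cap L^\infty$.

\smallskip
\noindent{\bf $\mathbf\Gamma$-convergence.} All $\Gamma$-limits are taken in the separable metrisable space $X$. Given functionals $F_n\colon X\times\A(\Omega)\to[0,+\infty]$, we denote by $F'(\cdot,U)$ and $F''(\cdot,U)$ the $\Gamma$-liminf and the $\Gamma$-limsup of $F_n(\cdot,U)$. Both are lower semicontinuous. If the $F_n$ are increasing in the set variable, then by \cite[Theorem~16.9]{DM} there is a subsequence along which
\begin{equation}\label{envelope}
\sup_{V\Subset U}F'(u,V)=\sup_{V\Subset U}F''(u,V)\qquad\text{for all }(u,U)\in X\times\A(\Omega),
\end{equation}
where $V$ ranges over open sets. We also recall the De Giorgi--Letta criterion \cite[Theorem~1.53]{AFP}: an increasing function $\A(\Omega)\to[0,+\infty]$ that vanishes on the empty set and is inner regular, subadditive, and superadditive on disjoint sets is the restriction of a Borel measure.

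\smallskip
\noindent{\bf The model functional.} The following lower bound is due to Gobbino \cite[Theorem~4.4 and Section~7]{Gobbino}; see also \cite[Chapter~5]{Braides}.

\begin{Theorem}\label{thm:Gobbino}
Let $\rho\ge0$ be a bounded radial kernel with compact support and positive integral. Let $U\in\Ar(\Omega)$, let $\e_n\to0^+$, and let $v_n\to v$ in $L^1_{\rm loc}(\Omega;\R)$. If
\[
\ell:=\liminf_{n}\int_{\Rd}\rho(\xi)\int_{U_{\e_n}(\xi)}g_{\e_n}(D_{\e_n}v_n)\dx x\dx\xi<+\infty,
\]
then $v\in\GSBV(U;\R)$ and
\[
\ell\ge\Big(\int_{\Rd}\xi_1^2\rho\dx\xi\Big)\int_U|\nabla v|^2\dx x+\Big(\int_{\Rd}|\xi_1|\rho\dx\xi\Big)\Hd(J_v\cap U).
\]
\end{Theorem}

\section{Setting of the problem and main results}\label{sec:setting}

\noindent{\bf Setting of the problem.} Let $\rho_1,\rho_2,\psi_\e,\eta_\e$ be non-negative measurable functions on $\Rd$. We assume that $\rho_1$ is radial, that $\rho_1\ge c_0$ a.e.\ in $B_{r_0}$ for some $c_0,r_0>0$, and that
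\[
\int_{\Rd}(1+|\xi|^2)\rho_i\dx\xi<+\infty,\qquad\int_{\Rd}|\xi|\psi_\e\dx\xi=1,\qquad\Lambda:=\limsup_{\e\to0^+}\|\eta_\e\|_{L^1}<+\infty .
\]
We also assume that
\begin{equation}\label{tails}
\lim_{s\to+\infty}\limsup_{\e\to0^+}\omega_\e(s)=0,\qquad\text{where }\ \omega_\e(s):=\int_{\Rd\setminus B_s}\big(|\xi|\rho_2+|\xi|\psi_\e+\eta_\e\big)\dx\xi .
\end{equation}
We shall use the constants
\[
\alpha_i:=\int_{\Rd}|\xi|^2\rho_i\dx\xi,\qquad\beta_i:=\int_{\Rd}|\xi|\rho_i\dx\xi,\qquad c:=\frac1{md}.
\]
The integrands $f_\e\colon\Rd\times\Rd\times\Rm\to[0,+\infty)$ are Borel functions such that, for a.e.\ $(x,\xi)$ and all $z,z_1,z_2\in\Rm$,
\begin{gather}
\rho_1(\xi)g_\e(z)\le f_\e(x,\xi,z)\le\rho_2(\xi)g_\e(z)+\psi_\e(\xi)|z|+\eta_\e(\xi),\label{growth}\\
f_\e(x,\xi,z_1)\le f_\e(x,\xi,z_2)\quad\text{if }|z_1|\le|z_2|.\label{monotone}
\end{gather}
For $(u,U)\in X\times\A(\Omega)$ we define
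\[
F_\e(u,U):=\int_{\Rd}\int_{U_\e(\xi)}f_\e\big(x,\xi,D_\e u(x,\xi)\big)\dx x\dx\xi .
\]
By \eqref{monotone},
\begin{equation}\label{contraction}
F_\e(\Phi\circ u,U)\le F_\e(u,U)\qquad\text{for every $1$-Lipschitz }\Phi\colon\Rm\to\Rm .
\end{equation}
The same inequality then holds for $\Gamma$-liminf and $\Gamma$-limsup. In particular, truncation never increases the energy.

From now on $\e_n\to0^+$ is a given sequence. We write $F_n$, $f_n$, $D_n$, $\omega_n$, and so on, for the objects with $\e=\e_n$.

\smallskip
\noindent{\bf Main results.} Let $Q(x,r):=x+(-\frac r2,\frac r2)^d$. For $\nu\in\Sd$ let $Q^\nu(x,r):=x+rQ^\nu$, where $Q^\nu=Q^{-\nu}$ is an open unit cube centred at $0$ with two faces orthogonal to $\nu$. A matrix $L\in\Rmd$ is identified with the map $y\mapsto Ly$. The function $u_{x,\zeta,\nu}$ equals $\zeta\in\Rm$ on $\{y:(y-x)\cdot\nu\ge0\}$ and $0$ elsewhere. Given a functional $F$, $w\in\SBV(\Omega)$, and $U\in\Ar(\Omega)$, we set
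\[
\m^F(w,U):=\inf\{F(u,U):u\in\SBV(U),\ u=w\text{ near }\partial U\},
\]
where competitors are extended by $w$ outside $U$. We then define
\begin{equation}\label{densities}
\begin{aligned}
\fb(x,L)&:=\limsup_{r\to0^+}\frac{\m^F(L,Q(x,r))}{r^d},\\
\fs(x,\zeta,\nu)&:=\limsup_{r\to0^+}\frac{\m^F(u_{x,\zeta,\nu},Q^\nu(x,r))}{r^{d-1}} .
\end{aligned}
\end{equation}

\begin{Theorem}\label{thm:main}
There are a subsequence of $\{\e_n\}_n$ and a functional $F\colon X\times\A(\Omega)\to[0,+\infty]$ such that, along this subsequence, $F_n(\cdot,U)$ $\Gamma$-converges to $F(\cdot,U)$ for every $U\in\Ar(\Omega)$. For every $(u,U)\in X\times\A(\Omega)$ we have
\begin{equation}\label{representation}
F(u,U)=\int_U\fb(x,\nabla u)\dx x+\int_{J_u\cap U}\fs(x,[u],\nu_u)\dx\Hd
\end{equation}
if $u\in\GSBV(U)$, and $F(u,U)=+\infty$ otherwise. The densities are given by \eqref{densities}. For all $x\in\Omega$, $L\in\Rmd$, $\zeta\in\Rm\setminus\{0\}$, and $\nu\in\Sd$ they satisfy
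\begin{equation}\label{density bounds}
\begin{gathered}
c\alpha_1|L|^2\le\fb(x,L)\le\alpha_2|L|^2+|L|+\Lambda,\\
c\beta_1\le\fs(x,\zeta,\nu)\le\beta_2+|\zeta|,\qquad\fs(x,0,\nu)=0 .
\end{gathered}
\end{equation}
Moreover, $\fs(x,\zeta,\nu)=\fs(x,\zeta,-\nu)$ and
\begin{align}
\fb(x,L_1)&\le\fb(x,L_2)&&\text{if }|L_1\xi|\le|L_2\xi|\text{ for all }\xi\in\Rd,\label{bulk monotone}\\
\fs(x,\zeta_1,\nu)&\le\fs(x,\zeta_2,\nu)&&\text{if }|\zeta_1|\le|\zeta_2|.\label{surf monotone}
\end{align}
In particular, $\fb$ depends on $L$ only through $L^TL$, and $\fs$ depends on $\zeta$ only through $|\zeta|$.
\end{Theorem}
\begin{proof}
The functional $F$ is constructed in Proposition \ref{prop:compactness} and represented in Proposition \ref{prop:representation}.
\end{proof}

\begin{Remark}\label{rmk:comparison}
Our hypotheses are those of \cite{BDSTV}, except that $\rho_2$ and $\psi_\e$ need not be radial and no bound on $\|\psi_\e\|_{L^1}$ is required. In the proof of Theorem \ref{thm:main}, condition \eqref{tails} is used only through its consequence $\omega_n(\tau/\e_n)\to0$ for every $\tau>0$. The bounds \eqref{density bounds} are written in \cite{BDSTV} with unspecified factors depending on $d$ and $m$.

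The conclusions differ from \cite[Theorem~3.3]{BDSTV} in two points, where that statement cannot hold as written. First, the positive lower bound on $\fs$ must exclude $\zeta=0$. Second, the inequality in \eqref{bulk monotone} is asserted there whenever $|L_1|\le|L_2|$. For $d=1$ this is our condition, but for $d\ge2$ the assertion is false. Indeed, Proposition \ref{prop:sharp} shows that the condition in \eqref{bulk monotone} cannot be weakened at all.
\end{Remark}

For $s>0$ we introduce the non-local Dirichlet problems
\[
\m_{n,s}(w,U):=\inf\big\{F_n(u,U):u\in X,\ u=w\text{ a.e.\ in }\{x\in U:\dist(x,\Rd\setminus U)<\e_ns\}\big\}.
\]
Their values are non-decreasing in $s$. We set
\begin{align*}
f'_{\rm bulk}(x,L)&:=\limsup_{r\to0^+}\,\sup_{s>0}\,\liminf_{n}\frac{\m_{n,s}(L,Q(x,r))}{r^d},\\
f'_{\rm surf}(x,\zeta,\nu)&:=\limsup_{r\to0^+}\,\sup_{s>0}\,\liminf_{n}\frac{\m_{n,s}(u_{x,\zeta,\nu},Q^\nu(x,r))}{r^{d-1}},
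\end{align*}
and define $f''_{\rm bulk}$ and $f''_{\rm surf}$ in the same way with $\limsup_n$ in place of $\liminf_n$.

\begin{Theorem}\label{thm:minima}
If $F_n(\cdot,U)$ $\Gamma$-converges to $F(\cdot,U)$ for every $U\in\Ar(\Omega)$, then the functions in \eqref{densities} satisfy, at every point,
\[
\fb=f'_{\rm bulk}=f''_{\rm bulk},\qquad\fs=f'_{\rm surf}=f''_{\rm surf}.
\]
Conversely, suppose that $\hat f_{\rm bulk}(x,\cdot)=f'_{\rm bulk}(x,\cdot)=f''_{\rm bulk}(x,\cdot)$ for a.e.\ $x\in\Omega$, and that $\hat f_{\rm surf}(x,\cdot,\cdot)=f'_{\rm surf}(x,\cdot,\cdot)=f''_{\rm surf}(x,\cdot,\cdot)$ for $\Hd$-a.e.\ $x\in\Omega$. Then $F_n(\cdot,U)$ $\Gamma$-converges for every $U\in\Ar(\Omega)$. The limit is given by \eqref{representation}, with densities $\hat f_{\rm bulk}$ and $\hat f_{\rm surf}$, on $X\cap\GSBV(U)$, and is $+\infty$ elsewhere.
\end{Theorem}

\section{The fundamental estimate}\label{sec:fundamental}

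For fixed $n$ we identify $(x,\xi)$ with the \emph{pair} of points $x$ and $y:=x+\e_n\xi$. The energy of $u$ on a set of pairs is the integral of $f_n(x,\xi,D_nu)$ over that set, with respect to ${\rm d}x\dx\xi$. We first note that distant pairs carry little energy.

\begin{Lemma}\label{lem:tails}
Let $|u|\le M$ in $\Omega$. Let $E$ be a measurable set of pairs of points of $\Omega$ such that $|\xi|\ge s$ on $E$ and $|\{x:(x,\xi)\in E\}|\le b\,\e_n|\xi|$ for all $\xi$. Then the energy of $u$ on $E$ is at most
\[
\big(b(1+2M)+|\Omega|\big)\,\omega_n(s).
\]
In particular, for fixed $M,\tau>0$, the energy on the pairs with $|x-y|\ge\tau$ tends to $0$ as $n\to+\infty$, uniformly in $u$.
\end{Lemma}
\begin{proof}
By \eqref{growth} we have $f_n(x,\xi,D_nu)\le(\rho_2+2M\psi_n)/\e_n+\eta_n$, and we integrate this over $E$. For the last assertion take $s=\tau/\e_n$ and $b=|\Omega|/\tau$, and use \eqref{tails}.
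\end{proof}

The next proposition is the key step of the paper.

\begin{Proposition}\label{prop:gluing}
Let $U',U,V\in\A(\Omega)$ with $U'\Subset U$, and let $\delta>0$ and $t\in(0,1)$. Let $\{u_n\}_n$ and $\{v_n\}_n$ be bounded in $L^\infty(\Omega)$, with $u_n-v_n\to0$ in $L^1(U\cap V)$. Then there is a Lipschitz function $\varphi\colon\Rd\to[0,1]$, compactly supported in $U$, such that $w_n:=t(\varphi u_n+(1-\varphi)v_n)$ satisfies
\[
F_n(w_n,U'\cup V)\le F_n(u_n,U)+F_n(v_n,V)+\delta\qquad\text{for all large }n .
\]
\end{Proposition}
\begin{proof}
We may assume that $U'$ is not empty. Let $h:=\dist(\cdot,U')$. The sets $S:=\{0<h<3\tau\}$ decrease to the empty set as $\tau\to0^+$, so we can fix $\tau>0$ such that
\[
\{h\le3\tau\}\subset U\qquad\text{and}\qquad\Lambda|S|<\delta .
\]
Let $\varphi:=\min\{1,(2-h/\tau)^+\}$. By Lemma \ref{lem:tails}, it is enough to consider the pairs $x,y\in U'\cup V$ with $|x-y|<\tau$. We omit the arguments $(x,\xi)$ of $f_n$ and distinguish three cases.

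If $\varphi(x)=\varphi(y)=1$, then $x,y\in U$ and $f_n(D_nw_n)=f_n(tD_nu_n)\le f_n(D_nu_n)$.

If $\varphi(x)=\varphi(y)=0$, then $x,y\in V$ and $f_n(D_nw_n)=f_n(tD_nv_n)\le f_n(D_nv_n)$.

In the remaining case $h>\tau$ at one of the two points at least, and $h<2\tau$ at one of them at least. Since $|x-y|<\tau$, both belong to $S$, and hence to $U\cap V$. We write
\[
D_nw_n=t\varphi(x)\,D_nu_n+t(1-\varphi(x))\,D_nv_n+(1-t)\,R_n,
\]
where
\[
R_n:=\frac t{1-t}\,\frac{\varphi(y)-\varphi(x)}{\e_n}\,\big(u_n(y)-v_n(y)\big).
\]
This is a convex combination, so $|D_nw_n|\le\max\{|D_nu_n|,|D_nv_n|,|R_n|\}$. By \eqref{monotone},
\[
f_n(D_nw_n)\le f_n(D_nu_n)+f_n(D_nv_n)+f_n(R_n).
\]

Integrating over the three cases, we obtain at most $F_n(u_n,U)+F_n(v_n,V)$ plus the integral of $f_n(R_n)$ over the pairs $x,y\in S\cap V$. We have $|R_n|\le K|\xi|\,|u_n(y)-v_n(y)|$ with $K:=1/((1-t)\tau)$. By \eqref{growth}, the last integral is therefore at most
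\[
K^2\alpha_2\|u_n-v_n\|^2_{L^2(U\cap V)}+K\|u_n-v_n\|_{L^1(U\cap V)}+\|\eta_n\|_{L^1}|S| .
\]
The upper limit of this quantity is at most $\Lambda|S|<\delta$.
\end{proof}

\begin{Corollary}\label{cor:subadditive}
Let $u\in X$ and $U',U,V\in\A(\Omega)$ with $U'\Subset U$. Then
\[
F''(u,U'\cup V)\le F''(u,U)+F''(u,V).
\]
\end{Corollary}
\begin{proof}
Let $u_n,v_n\to u$ in $X$. The truncations $u_n^M$ and $v_n^M$ converge to $u^M$ in $L^1(\Omega)$, so Proposition \ref{prop:gluing} applies to them and gives $w_n\to tu^M$. By \eqref{contraction},
\[
F''(tu^M,U'\cup V)\le\limsup_nF_n(u_n,U)+\limsup_nF_n(v_n,V)+\delta .
\]
Let $\delta\to0$, $t\to1$, and $M\to+\infty$, using the lower semicontinuity of $F''$. Then take the infimum over the two sequences.
\end{proof}

\section{Compactness}\label{sec:compactness}

We begin with the growth conditions. For $u\in X\cap\GSBV(U)$ let
\[
{\rm MS}(u,U):=\alpha_1\int_U|\nabla u|^2\dx x+\beta_1\Hd(J_u\cap U),
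\]
and let ${\rm MS}(u,U):=+\infty$ for all other $u\in X$. For $u\in\SBV(U)$ we define a finite measure on $U$ by
\[
\sigma_u(B):=\alpha_2\int_B|\nabla u|^2\dx x+\beta_2\Hd(J_u\cap B)+|Du|(B)+\Lambda|B| .
\]

\begin{Lemma}\label{lem:bounds}
Let $U\in\Ar(\Omega)$. Then
\begin{equation}\label{lower}
F'(u,U)\ge c\,{\rm MS}(u,U)\qquad\text{for every }u\in X .
\end{equation}
If $u\in L^\infty(\Omega)\cap\SBV(U)$ and $A\subset U$ is open, then
\begin{equation}\label{upper}
\limsup_nF_n(u,A)\le\sigma_u(\overline A\cap U).
\end{equation}
\end{Lemma}
\begin{proof}
For a radial kernel $\rho\ge0$ we have $\int\xi_1^2\rho=\frac1d\int|\xi|^2\rho$ and $\int|\xi_1|\rho\ge\frac1d\int|\xi|\rho$. Since $g_n(z)\ge g_n(z_i)$, we can apply Theorem \ref{thm:Gobbino} to each component, with $\rho=\min\{\rho_1,T\}\mathbf 1_{B_T}$. Letting $T\to+\infty$ and averaging over the $m$ components, we obtain \eqref{lower}.

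The upper bound follows by slicing, as in \cite{Gobbino}. Let $v$ be the extension of $u|_U$ by reflection, so that $\sigma_v(\partial U)=0$. Fix $\tau>0$ and set $A^\tau:=A+B_\tau$. For $\e_n|\xi|<\tau$ we have
\begin{gather*}
\int_A|D_nv|\dx x\le|\xi|\,|Dv|(A^\tau),\\
\int_Ag_n(D_nv)\dx x\le|\xi|^2\int_{A^\tau}|\nabla v|^2\dx x+|\xi|\,\Hd(J_v\cap A^\tau).
\end{gather*}
The first inequality is the usual translation estimate in BV. As for the second, the points $x\in A$ for which the segment $[x,x+\e_n\xi]$ meets $J_v$ form a set of measure at most $\e_n|\xi|\Hd(J_v\cap A^\tau)$, and there we use $g_n\le1/\e_n$. At almost every other point of $A$ we have $|D_nv|^2\le|\xi|^2\int_0^1|\nabla v(x+\theta\e_n\xi)|^2\dx\theta$.

These inequalities, \eqref{growth}, and Lemma \ref{lem:tails} give $\limsup_nF_n(u,A)\le\sigma_v(A^\tau)$. As $\tau\to0^+$, the right-hand side tends to $\sigma_v(\overline A)=\sigma_u(\overline A\cap U)$.
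\end{proof}

\begin{Proposition}\label{prop:compactness}
There are a subsequence, not relabelled, and a functional $F\colon X\times\A(\Omega)\to[0,+\infty]$ such that, for all $u,v\in X$ and $U\in\A(\Omega)$:
\begin{itemize}
\item[(a)] $F_n(\cdot,U)$ $\Gamma$-converges to $F(\cdot,U)$ if $U\in\Ar(\Omega)$;
\item[(b)] $F(\cdot,U)$ is lower semicontinuous, and $F(u,U)=F(v,U)$ if $u=v$ a.e.\ in $U$;
\item[(c)] $F(\Phi\circ u,U)\le F(u,U)$ for every $1$-Lipschitz $\Phi\colon\Rm\to\Rm$;
\item[(d)] $F(u,U)\ge c\,{\rm MS}(u,U)$, and $F(u,U)\le\sigma_u(U)$ if $u\in\SBV(U)$;
\item[(e)] $F(u,\cdot)$ is the restriction to $\A(\Omega)$ of a Borel measure.
\end{itemize}
\end{Proposition}
\begin{proof}
Choose a subsequence satisfying \eqref{envelope}, and let $F(u,U)$ be the common value of the two sides. Then $F\le F'\le F''$, and $F(u,\cdot)$ is increasing, inner regular, and zero on the empty set.

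Properties (b) and (c) hold for $F'$, by \eqref{contraction} and because $F_n(u,U)$ depends only on $u|_U$. They pass to the supremum $F$. In \eqref{envelope} it suffices to take $V\in\Ar(\Omega)$. Hence \eqref{lower} gives the lower bound in (d). The upper bound follows from \eqref{upper}, since
\[
F''(u,V)\le\liminf_MF''(u^M,V)\le\liminf_M\sigma_{u^M}(V)\le\sigma_u(U).
\]

We prove (e). Superadditivity on disjoint sets passes from $F_n$ to $F'$, and then to $F$. If $W\Subset U\cup V$, choose open sets $U'\Subset U''\Subset U$ and $V'\Subset V$ with $W\subset U'\cup V'$. By Corollary \ref{cor:subadditive},
\[
F''(u,W)\le F''(u,U'')+F''(u,V')\le F(u,U)+F(u,V).
\]
Thus $F(u,\cdot)$ is subadditive, and the De Giorgi--Letta criterion applies.

For (a) we must show that $F''(u,U)\le F(u,U)$ when $U\in\Ar(\Omega)$ and $F(u,U)<+\infty$. By (c) and the lower semicontinuity of $F''$, we may assume that $u$ is bounded. Then $u\in\SBV(U)$ by (d). Given open sets $W\Subset U'\Subset U''\Subset U$, we have $U=U'\cup(U\setminus\overline W)$. Corollary \ref{cor:subadditive} and \eqref{upper} yield
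\[
F''(u,U)\le F''(u,U'')+F''(u,U\setminus\overline W)\le F(u,U)+\sigma_u(U\setminus W).
\]
The last term tends to $0$ as $W$ increases to $U$.
\end{proof}

\section{Integral representation}\label{sec:representation}

We use \cite[Theorem~1]{BFLM} in the case of functionals invariant under the addition of constants.

\begin{Theorem}\label{thm:BFLM}
Let $\mathcal F\colon\SBV(\Omega)\times\A(\Omega)\to[0,+\infty)$ and $C>0$. Assume that, for all $u$ and $U$:
\begin{itemize}
\item[(i)] $\mathcal F(u,\cdot)$ is the restriction of a Borel measure;
\item[(ii)] $\mathcal F(u,U)$ depends only on $u|_U$, and $\mathcal F(u+a,U)=\mathcal F(u,U)$ for all $a\in\Rm$;
\item[(iii)] $\mathcal F(\cdot,U)$ is lower semicontinuous with respect to convergence in $L^1(U)$;
\item[(iv)] $C^{-1}\mathcal E(u,U)\le\mathcal F(u,U)\le C(|U|+\mathcal E(u,U))$, where
\[
\mathcal E(u,U):=\int_U|\nabla u|^2\dx x+\int_{J_u\cap U}(1+|[u]|)\dx\Hd .
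\]
\end{itemize}
Then $\mathcal F$ has the form \eqref{representation}, with densities given by \eqref{densities} for $\m^{\mathcal F}$.
\end{Theorem}

\begin{Proposition}\label{prop:representation}
Let $F$ satisfy {\rm(b)--(e)} of Proposition \ref{prop:compactness}. Then $F$ has the representation stated in Theorem \ref{thm:main}, and the densities \eqref{densities} have all the properties listed there.
\end{Proposition}
\begin{proof}
\emph{Step 1: properties of the densities.} Using the boundary data as competitors, we obtain from (d) the upper bounds in \eqref{density bounds} and the identity $\fs(x,0,\nu)=0$.

Let $u$ be a competitor for $\m^F(L,Q)$, where $Q=Q(x,r)$. Almost every segment crossing $Q$ in the coordinate direction $e_i$ either meets $J_u$ or, by Jensen's inequality, carries an integral of $|\nabla u\,e_i|^2$ at least equal to $r|Le_i|^2$. Therefore
\[
\alpha_1\int_Q|\nabla u\,e_i|^2\dx y+\frac{\beta_1}d\Hd(J_u\cap Q)\ge r^{d-1}\min\Big\{\alpha_1r|Le_i|^2,\frac{\beta_1}d\Big\}.
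\]
Summing over $i$ gives ${\rm MS}(u,Q)\ge\alpha_1|L|^2r^d$ for small $r$. For the datum $u_{x,\zeta,\nu}$, the same argument in the direction $\nu$ gives ${\rm MS}(u,Q^\nu(x,r))\ge r^{d-1}\min\{\alpha_1|\zeta|^2/r,\beta_1\}$. The lower bounds in \eqref{density bounds} now follow from (d).

By (c), $\m^F(\Phi\circ w,U)\le\m^F(w,U)$ for every affine $1$-Lipschitz map $\Phi$. For \eqref{bulk monotone}, take the linear map that sends $L_2\xi$ to $L_1\xi$ and vanishes on the orthogonal complement of the range of $L_2$. For \eqref{surf monotone}, take a linear $1$-Lipschitz map sending $\zeta_2$ to $\zeta_1$. Finally, $\Phi(z)=\zeta-z$ exchanges $u_{x,\zeta,\nu}$ and $u_{x,\zeta,-\nu}$ a.e., which gives the symmetry in $\nu$.

\smallskip
\emph{Step 2: representation on $\SBV(\Omega)$.} For $\delta\in(0,1]$ let
\[
F^\delta(u,U):=F(u,U)+\delta|Du|(U).
\]
By (b)--(e) and the lower semicontinuity of the total variation, $F^\delta$ satisfies the hypotheses of Theorem \ref{thm:BFLM}. Let $f^\delta_{\rm bulk}$ and $f^\delta_{\rm surf}$ be its densities.

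Let $w$ be either $L$ or $u_{x,\zeta,\nu}$, and fix $M>\|w\|_{L^\infty(\Omega)}$. For a cube $Q\subset\Omega$, by (c) we may restrict the infimum $\m^F(w,Q)$ to competitors with $u=u^M$. For these, (d) gives
\[
|Du|(Q)\le|Q|+\int_Q|\nabla u|^2\dx y+2\sqrt mM\,\Hd(J_u\cap Q)\le|Q|+C_MF(u,Q),
\]
with $C_M$ independent of $u$ and $Q$. Hence
\[
\m^F(w,Q)\le\m^{F^\delta}(w,Q)\le(1+\delta C_M)\,\m^F(w,Q)+\delta|Q| .
\]
It follows that $f^\delta_{\rm bulk}$ and $f^\delta_{\rm surf}$ decrease pointwise to $\fb$ and $\fs$ as $\delta\to0^+$. By dominated convergence, the representation of $F^\delta$ yields \eqref{representation} for $u\in\SBV(\Omega)$.

\smallskip
\emph{Step 3: conclusion.} If $u\notin\GSBV(U)$, then $F(u,U)=+\infty$ by (d). Let $u\in X\cap\GSBV(U)$, and let $V\Subset U$ be open. Multiplying by a cut-off function, we see that $u^M$ agrees on $V$ with an element of $\SBV(\Omega)$. Hence \eqref{representation} holds for $(u^M,V)$.

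Let $M\to+\infty$. By (b) and (c), $F(u^M,V)\to F(u,V)$. At a.e.\ point we have $\nabla u^M=\nabla u$ for large $M$, so the bulk integrals converge by \eqref{density bounds} and dominated convergence. Since $\fs(x,0,\nu)=0$, the surface integrals may all be taken over $J_u\cap V$. At $\Hd$-a.e.\ point of this set, $|[u^M]|$ is non-decreasing in $M$ and $[u^M]=[u]$ for large $M$. These integrals thus converge by \eqref{surf monotone} and monotone convergence. This proves \eqref{representation} for $(u,V)$, and we let $V$ increase to $U$.
\end{proof}

\section{Convergence of minima and \texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:minima}

The estimates of Section \ref{sec:fundamental} also compare the local and the non-local Dirichlet problems. In the next two lemmas $w\in\SBV(\Omega)\cap L^\infty(\Omega)$, $U\in\Ar(\Omega)$, and $F_n(\cdot,U)$ is assumed to $\Gamma$-converge to $F(\cdot,U)$.

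\begin{Lemma}\label{lem:limsup}
For every $s>0$ we have $\limsup_n\m_{n,s}(w,U)\le\m^F(w,U)$.
\end{Lemma}
\begin{proof}
Let $u$ be a competitor for $\m^F(w,U)$, and let $u_n\to u$ be a recovery sequence. By truncation, we may assume that $u$ and the $u_n$ are uniformly bounded. Choose open sets $W\Subset U'\Subset U''\Subset U$ with $u=w$ outside $W$, and $\chi\in C_c^\infty(U;[0,1])$ with $\chi=1$ on $U''$. To compensate for the factor $t\in(0,1)$ near $\partial U$, set
\[
v_t:=\Big(\chi+\frac{1-\chi}t\Big)w .
\]
On $U''\setminus\overline W$ we have $v_t=w=u$. We can thus apply Proposition \ref{prop:gluing} to the sets $U'$, $U''$, $U\setminus\overline W$, to $\{u_n\}_n$, and to the constant sequence $v_t$. Outside the support of $\chi$, the resulting functions $w_n$ equal $tv_t=w$. Hence they are admissible for $\m_{n,s}(w,U)$ when $n$ is large, and \eqref{upper} gives
\[
\limsup_n\m_{n,s}(w,U)\le F(u,U)+\sigma_{v_t}(U\setminus W)+\delta .
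\]
The factor multiplying $w$ in $v_t$ is positive and tends to $1$ in $C^1$ as $t\to1$. Thus $J_{v_t}=J_w$ and $\sigma_{v_t}(U\setminus W)\to\sigma_w(U\setminus W)$. We let $\delta\to0$ and $t\to1$, then let $W$ increase to $U$, and finally minimise over $u$.
\end{proof}

\begin{Lemma}\label{lem:liminf}
If $V\in\Ar(\Omega)$ and $V\Subset U$, then
\[
\m^F(w,U)\le\sup_{s>0}\,\liminf_n\m_{n,s}(w,V)+\sigma_w(U\setminus V).
\]
\end{Lemma}
\begin{proof}
Fix $s>0$ and choose admissible functions $u_n$ with $F_n(u_n,V)\le\m_{n,s}(w,V)+\e_n$. We may assume that $|u_n|\le M:=\sqrt m\|w\|_{L^\infty}$ and that $u_n=w$ outside $V$.

Let $A:=\{x\in U:\dist(x,\Rd\setminus V)<\tau\}$ for some $\tau>0$, and let $n$ be so large that $\e_ns<\tau$. Consider a pair of points of $U$ that are not both in $V$. If neither is in $V$, or if $|\xi|<s$, then both lie in $A$ and, apart from a null set of pairs, $u_n=w$ at both. Otherwise $|\xi|\ge s$ and exactly one of them is in $V$. Since $|V\triangle(V-\e_n\xi)|\le\e_n|\xi|\Hd(\partial V)$, Lemma \ref{lem:tails} applies to the pairs of this last kind. Therefore
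\[
F_n(u_n,U)\le F_n(u_n,V)+F_n(w,A)+C_0\,\omega_n(s),
\]
with $C_0$ independent of $n$, $s$, and $\tau$. Using \eqref{upper} and letting $\tau\to0^+$, we obtain
\begin{equation}\label{liminf minima}
\liminf_nF_n(u_n,U)\le\liminf_n\m_{n,s}(w,V)+\sigma_w(U\setminus V)+C_0\limsup_n\omega_n(s).
\end{equation}
The right-hand side is finite, because $\m_{n,s}(w,V)\le F_n(w,V)$. We pass to a subsequence realising the lower limit on the left.

This subsequence is relatively compact in $L^1(\Omega)$, by a standard translation argument (compare \cite{BBM,Gobbino}). Extend $z_n:=u_n-w$ by zero to $\Rd$, and set $N_n(h):=\|z_n(\cdot+h)-z_n\|_{L^1(\Rd)}$. Whenever $|v|\le M$ we have $|D_nv|\le1+(1+2M)g_n(D_nv)$. Since $z_n=0$ outside $V\Subset U$ and $\rho_1\ge c_0$ in $B_{r_0}$, for large $n$ we get
\[
\int_{B_{r_0}}N_n(\e_n\xi)\dx\xi\le C\e_n\big(1+F_n(u_n,U)+F_n(w,U)\big)\le C\e_n ,
\]
where $C$ denotes constants independent of $n$. The function $N_n$ is subadditive. Averaging $N_n(h)\le N_n(\e_n\xi)+N_n(h-\e_n\xi)$ over $\xi\in B_{r_0/2}$ gives $N_n(h)\le C\e_n$ for $|h|\le\e_nr_0/2$. By subadditivity again, $N_n(h)\le C(|h|+\e_n)$ for all $h$, and the Kolmogorov--Riesz criterion applies.

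Any limit point $u$ is bounded, equals $w$ outside $V$, and satisfies $F(u,U)\le\liminf_nF_n(u_n,U)$. By \eqref{lower} it belongs to $\SBV(U)$, so it is a competitor for $\m^F(w,U)$. Thus $\m^F(w,U)$ is at most the right-hand side of \eqref{liminf minima}. We conclude by \eqref{tails}, letting $s\to+\infty$.
\end{proof}

Theorem \ref{thm:minima} is deduced from these lemmas in the same way as in \cite{BDSTV}.

\begin{proof}[Proof of Theorem \ref{thm:minima}]
Assume $\Gamma$-convergence. Lemma \ref{lem:limsup} gives $f''_{\rm bulk}\le\fb$ and $f''_{\rm surf}\le\fs$. Apply Lemma \ref{lem:liminf} to concentric cubes $V$ and $U$ of sides $r$ and $r+r^2$. The term $\sigma_w(U\setminus V)$ is $O(r^{d+1})$ for $w=L$ and $O(r^d)$ for $w=u_{x,\zeta,\nu}$. Dividing by $r^d$ and $r^{d-1}$, respectively, and letting $r\to0^+$, we get $\fb\le f'_{\rm bulk}$ and $\fs\le f'_{\rm surf}$. This proves the first assertion.

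For the converse, by Theorem \ref{thm:main} every subsequence has a further subsequence that $\Gamma$-converges to a functional of the form \eqref{representation}. By the first assertion, applied to this further subsequence, the densities of the limit satisfy $f'_{\rm bulk}\le\fb\le f''_{\rm bulk}$ and $f'_{\rm surf}\le\fs\le f''_{\rm surf}$, where the outer terms refer to the whole sequence. So they agree with $\hat f_{\rm bulk}$ for a.e.\ $x$ and with $\hat f_{\rm surf}$ for $\Hd$-a.e.\ $x$. The limit is thus independent of the subsequence, and the whole sequence $\Gamma$-converges by the Urysohn property \cite[Proposition~8.3]{DM}.
\end{proof}

We end by showing that \eqref{bulk monotone} is optimal. For $d\ge2$ the next result applies, for instance, to $L_1=\zeta\otimes e_1$ and $L_2=\zeta\otimes e_2$ with $\zeta\ne0$, which have the same norm.

\begin{Proposition}\label{prop:sharp}
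Let $L_1,L_2\in\Rmd$ satisfy $|L_1\xi|>|L_2\xi|$ for some $\xi\in\Rd$. Then there are integrands $f_\e$, satisfying all the hypotheses of \cite{BDSTV}, such that every limit in Theorem \ref{thm:main} has $\fb(x,L_1)>\fb(x,L_2)$ for all $x\in\Omega$.
\end{Proposition}
\begin{proof}
The open set $E:=\{\xi\in B_1:|L_1\xi|>|L_2\xi|\}$ is not empty. For $K>0$ let $a:=\mathbf 1_{B_1}+K\mathbf 1_E$ and $f_\e(x,\xi,z):=a(\xi)g_\e(z)$. The hypotheses hold with $\eta_\e=0$ and with $\rho_1,\rho_2,\psi_\e$ suitable multiples of $\mathbf 1_{B_1}$. It suffices to prove that
\begin{equation}\label{quadratic}
\fb(x,L)=\int_{B_1}a(\xi)|L\xi|^2\dx\xi,
\end{equation}
and then to take $K$ large.

Let $Q=Q(x,r)\subset\Omega$ with $2\sqrt d\,|L|^2r\le1$, let $s\ge1$, and let $u$ be admissible for $\m_{n,s}(L,Q)$. By \eqref{contraction} we may compose $u$ with the projection onto the convex set $L(\overline Q)$, and so assume that $|D_nu|\le\sqrt d\,|L|r/\e_n$. For $|\xi|<1$, the number $2L\xi\cdot D_nu-|L\xi|^2$ is then at most $1/\e_n$, and it is always at most $|D_nu|^2$. Hence
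\[
g_n(D_nu)\ge|L\xi|^2+2L\xi\cdot D_n(u-L).
\]
The last term has zero integral over $Q_{\e_n}(\xi)$, because $u=L$ at the points of $Q$ within distance $\e_n$ of $\partial Q$. Comparing with the competitor $L$, we conclude that
\[
\m_{n,s}(L,Q)=\int_{B_1}a(\xi)|L\xi|^2\,|Q_{\e_n}(\xi)|\dx\xi .
\]
Now \eqref{quadratic} follows from Theorem \ref{thm:minima}.
\end{proof}

\end{document}
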